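\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}\;}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\val}{val}

\title{\textbf{Bribery Stays Hard in Structured Multiwinner Elections\\ for All Thiele Rules Beyond Approval Voting}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Winning committees under Thiele rules can be found in polynomial time when the election has the candidate interval or the voter interval property. We show that this tractability does not extend to bribery. For every Thiele rule other than plain approval voting, and in both domains, it is NP-complete to decide if a given candidate can be brought into a winning committee by adding, by deleting, or by swapping approvals. This covers Proportional Approval Voting and Chamberlin--Courant. All six problems are W[1]-hard for the committee size, and their optimal cost is NP-hard to approximate within $(n+m)^{1-\varepsilon}$ for $n$ voters and $m$ candidates. Five of them have these properties already with unit prices, and the sixth has them with two prices. We obtain the same lower bounds for priced destructive bribery.
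\end{abstract}

\section{Introduction}

This paper determines how hard it is to bribe a Thiele rule when the approval ballots have an interval structure. The bribery model is that of Faliszewski, Skowron, and Talmon~\cite{FST}, in which individual approvals are added, deleted, or swapped. The domains are the candidate interval (CI) and voter interval (VI) domains of Elkind and Lackner~\cite{EL}.

A Thiele rule gives each voter $w_1+\dots+w_j$ points for a committee with $j$ members that he or she approves, and maximizes the total. Constant weights give multiwinner approval voting (AV). Decreasing weights favor voters who are not yet represented, as in Proportional Approval Voting (PAV) and the Chamberlin--Courant rule (CC). These rules are NP-hard to compute~\cite{SFL}, so in unrestricted elections their bribery problems are hard even with a zero budget. In interval elections this obstacle disappears. Peters~\cite{Pet} gave a polynomial-time algorithm for all Thiele rules in the CI domain, and Manurangsi and Sornat~\cite{MS} and Avramidis et al.~\cite{ALSV} recently did so for the VI domain. It thus makes sense to ask if we can also compute how far a losing candidate is from winning, which is the use of bribery proposed in~\cite{FST}.

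Kusek et al.~\cite{KBFKK} studied this question for AV, requiring the election to keep its structure after the bribery. They found efficient algorithms for adding approvals in both domains and for deleting them in the VI domain, as well as several hardness results. They closed by asking about other rules, CC in particular, and about parameterized complexity. The next example shows why these rules behave differently.

\begin{example}
We must pick two volunteers to cover as many of ten consecutive hours as possible. This is a VI election under CC, with hours as voters. Volunteer $a$ is available in hours 1--4, $b$ in 5--8, $c$ in 3--7, and $p$ in 9--10. The only winning committee is $\{a,b\}$. If $c$ agrees to stay for hour 8, then $\{c,p\}$ wins too. So an extra approval for a rival, in a part of the election that $p$ does not touch, brings $p$ into a winning committee. Under AV this never happens.
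\end{example}

Structure often removes the hardness of manipulative attacks~\cite{FHHR,BBHH,EFGR}, and the known hardness results for attacks on Thiele rules concern unrestricted elections~\cite{FST,FGK,Yang}. We show that for these rules interval structure does not remove it.

\myparagraph{Our Contribution.}
The main result is the following (see also Table~\ref{tab}).

\begin{theorem}\label{thm:main}
Fix a Thiele rule other than AV. Consider constructive bribery by adding, deleting, or swapping approvals in CI elections and by deleting or swapping approvals in VI elections, all with unit prices, and priced bribery by adding approvals in VI elections. Each of these six problems has the following properties, where $k$ is the committee size.
\begin{enumerate}
\item It is NP-complete.
\item It is W[1]-hard for $k$. Under the Exponential Time Hypothesis (ETH) it has no algorithm running in time $f(k)(n+m)^{o(\sqrt k)}$.
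\item For each $\varepsilon>0$, its minimum cost is NP-hard to approximate within $(n+m)^{1-\varepsilon}$.
\item Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm running in time $f(k)(n+m)^{O(1)}$ approximates its minimum cost within any computable function of $k$.
\end{enumerate}
The same holds for the priced destructive variants of all six problems.
\end{theorem}

Together with~\cite{KBFKK}, this gives a dichotomy for each of the three constructive problems that are known to be easy for AV: with prices, AV is the \emph{only} Thiele rule for which the problem is in P (unless $\mathrm P=\mathrm{NP}$). We also obtain hardness of candidate control in elections that are both CI and VI.

One case stays open: we do not know if adding approvals in VI elections is NP-hard with unit prices. This case is truly different, because for PAV it has a polynomial-time $k$-approximation (Proposition~\ref{prop:alg}).

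\myparagraph{A Complexity Reversal for CC.}
Kusek et al.\ observed that having to preserve the structure can make bribery harder. For AV this does not happen when approvals are added, but for CC it does. On CI inputs, unit-price bribery by adding approvals is in P if the briber may break the CI property (Proposition~\ref{prop:rev}). If the briber may not, the problem is essentially inapproximable.

\begin{table}[t]
\centering\small
\begin{tabular}{ll|cc|cc}
\toprule
&&\multicolumn{2}{c|}{CI}&\multicolumn{2}{c}{VI}\\
&&(unit)&(any)&(unit)&(any)\\
\midrule
AV \cite{KBFKK}&adding&P&P&P&P\\
&deleting&?&NP-com.&P&P\\
&swapping&NP-com.&NP-com.&?&NP-com.\\
\midrule
every other&adding&hard [Thm.~\ref{thm:addci}]&hard&?&hard [Thm.~\ref{thm:addvi}]\\
Thiele rule&deleting&hard [Thm.~\ref{thm:delci}]&hard&hard [Thm.~\ref{thm:delvi}]&hard\\
&swapping&hard [Thm.~\ref{thm:swapci}]&hard&hard [Thm.~\ref{thm:swapvi}]&hard\\
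\bottomrule
\end{tabular}
\caption{Constructive bribery. ``Hard'' stands for all four properties of Theorem~\ref{thm:main}. The AV rows show the results as given in~\cite{KBFKK}. Their NP-hardness proof for priced VI swaps uses $k=1$, so it already applies to all Thiele rules.}
\label{tab}
\end{table}

\section{Preliminaries}

We write $[x]$ for $\{1,\dots,x\}$.

\myparagraph{Approval Elections.}
An election has $m$ candidates and $n$ voters, and each voter's ballot is a set of candidates. By $A(c)$ we denote the set of \emph{supporters} of candidate $c$, i.e., of the voters who approve $c$. A \emph{Thiele rule} is given by polynomial-time computable rational weights $1=w_1\ge w_2\ge\dots\ge0$. A voter who approves $j$ members of a set $S$ of candidates contributes $w_1+\dots+w_j$ to $\score(S)$. All size-$k$ sets with the highest score are winning committees. AV has $w_j=1$, PAV has $w_j=1/j$, and CC has $w_j=0$ for $j>1$.

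Throughout, $\R$ is a fixed Thiele rule other than AV. Hence there are constants $t\ge1$ and $\theta\in(0,1]$ with
\[
w_1=\dots=w_t=1,\qquad w_{t+1}=1-\theta .
\]
We have $\score(S)\le\sum_{c\in S}|A(c)|$, with equality if no voter approves more than $t$ members of $S$. Each voter who approves more than $t$ members increases the difference between the two sides by at least $\theta$.

\myparagraph{Structured Elections.}
An election is CI if every ballot is an interval of a given order of the candidates, called the axis. It is VI if every set $A(c)$ is an interval of a given order of the voters. The empty set counts as an interval. We use the following result.

\begin{theorem}[\cite{Pet,MS,ALSV}]\label{thm:known}
In CI elections and in VI elections, a size-$k$ committee of maximum score can be found in polynomial time, even if each voter has his or her own nonincreasing, nonnegative weights.
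\end{theorem}

In particular, we can compute the best score of a committee that contains a given candidate $c$: we remove $c$ and shift the weights of its supporters by one position. So we can test in polynomial time if $c$ belongs to some winning committee.

\myparagraph{Bribery Problems.}
We follow~\cite{FST,KBFKK}. An operation adds one candidate to one ballot (\textsc{AddApprovals}), removes one (\textsc{DelApprovals}), or replaces one with another (\textsc{SwapApprovals}). In $\R$-\textsc{Op-CI-Bribery} we are given a CI election with its axis, a committee size, a candidate $p$, and a budget. We ask if operations of kind \textsc{Op} within the budget can produce an election that is CI for the same axis and in which $p$ belongs to some winning committee. The VI variant is analogous. Each operation costs $1$, unless the name carries a dollar sign, in which case it has its own price. In the \emph{destructive} variant, a given candidate $d$ must end up in no winning committee. By Theorem~\ref{thm:known}, all these problems are in NP.

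\myparagraph{Computational Problems.}
In \textsc{Clique} we ask if a graph on the vertex set $[\nu]$ has $\kappa$ pairwise adjacent vertices. This problem is NP-complete and W[1]-hard for $\kappa$~\cite{DF}, and under ETH it has no $f(\kappa)\nu^{o(\kappa)}$-time algorithm~\cite{CHKX}. We pass through the following auxiliary problem.

\begin{definition}
An instance of \textsc{Heights} consists of integers $N$ and $T\ge3$, a set $J\subseteq[N-T]$, and, for each position $r\in[N]$, a nonempty list of integer pairs $(a_{r,s},b_{r,s})$, $s\in[q_r]$. All numbers are in unary, and both $a_{r,s}$ and $a_{r,s}-b_{r,s}$ are nonincreasing in $s$. A \emph{selection} picks an index $s_r$ for each $r$; we write $(a_r,b_r)$ for the picked pair. The \emph{carry} at $r$ is $\sum_{i<r}b_i$, and the \emph{height} at $r$ is
\[
h_r=a_r+\sum_{i<r}b_i .
\]
We ask if there is a \emph{feasible} selection, i.e., one with $h_r\le h_{r+T}$ for all $r\in J$.
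\end{definition}

\section{The Common Construction}

All our reductions share one construction. The briber will in effect choose one candidate in each of $N$ blocks of voters, and these candidates (in $t$ copies) take all the seats but one. Candidate $p$ offers $M$ points for the last seat. Alternatively, the last seat can be used to replace $T-1$ consecutive chosen candidates with $T$ other ones, which offers $M+h_r-h_{r+T}$ points. So $p$ wins exactly if the choice is feasible.

\subsection{Hardness of Heights}

We arrange the positions in rows of length $T$. A counting identity forces all the inequalities to be tight, so each column stores a number. The carry then transports one number along a row and lets us compare it with all the stored ones.

\begin{lemma}\label{lem:heights}
There is a polynomial-time reduction from \textsc{Clique} to \textsc{Heights} with $N=(2\kappa+1)(2\kappa+2)$.
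\end{lemma}

\begin{proof}
We may assume that $\kappa\le\nu$ and that the graph has an edge. Let $T=2\kappa+1$. We write $(i,j)$ for position $iT+j$, where $0\le i\le2\kappa+1$ is its row and $j\in[T]$ is its column. Let
\[
J=\{(i,j):0\le i\le2\kappa,\ j\le2\kappa\}\cup\{(2i-2,T):i\in[\kappa]\},
\]
and let $\pi_r=|J\cap(r-T,r]|$. For $j\in[\kappa]$ put $\mu_j=(2j-1)(2\kappa-2j+1)\le\kappa^2$. Put $D=\kappa^2\nu$ and $H=(2\kappa+1)D\nu$. The list of position $r$ contains the pairs $(a,b)$ with $|a|,|b|\le H$ that satisfy
\[
\begin{array}{ll}
a=\pi_rb&\text{if } r\in J \text{ and } r-T\notin J,\\
a=-\pi_rb&\text{if } r\notin J \text{ and } r-T\in J,\\
b=0&\text{if } r\in J \text{ and } r-T\in J,\\
a=b=0&\text{otherwise,}
\end{array}
\]
subject to three further restrictions, for all $i,j\in[\kappa]$:
\begin{enumerate}
\item[(i)] At $(2i-2,T)$ we require $b=Du$ for some $u\in[\nu]$.
\item[(ii)] At $(2,2j-1)$ we require $a=\mu_jv$ for some $v\in[\nu]$.
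\item[(iii)] At $(2i-1,2j-1)$ we require $a=\mu_jv-Du$ for some $u,v\in[\nu]$ that are equal if $i=j$, and adjacent if $i\ne j$.
\end{enumerate}
Each list is nonempty and can be sorted as required (in the first case, note that $\pi_r\ge1$). For $j\le2\kappa$ we have $\pi_{(0,j)}=j$ and $\pi_{(2\kappa+1,j)}=2\kappa-j$. For $i\in[\kappa]$ we have $\pi_{(2i-2,T)}=2\kappa+1$ and $\pi_{(2i-1,T)}=2\kappa$.

For the first direction, let $v_1,\dots,v_\kappa$ form a clique. For each $j\in[\kappa]$, in columns $2j-1$ and $2j$ we pick, respectively,
\[
b=\pm(2\kappa-2j+1)v_j\ \text{ in row } 0,\qquad b=\mp(2j-1)v_j\ \text{ in row } 2\kappa+1 .
\]
For each $i\in[\kappa]$ we pick $b=Dv_i$ at $(2i-2,T)$ and $b=-Dv_i$ at $(2i-1,T)$. The carry returns to $0$ after each of these pairs of positions. In rows $0$ and $2\kappa+1$, the heights in columns $2j-1$ and $2j$ are $\mu_jv_j$ and $-\mu_jv_j$. The heights at $(2i-2,T)$ and $(2i-1,T)$ are both $(2\kappa+1)Dv_i$. In rows $1,\dots,2\kappa$ we choose $a$ so that columns $2j-1$ and $2j$ again have heights $\pm\mu_jv_j$. The carry is $Dv_i$ in row $2i-1$ and $0$ in row $2i$, so (ii) and (iii) hold. This selection is feasible.

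For the other direction, write $\mathbf 1_J$ for the indicator function of $J$. Every selection satisfies
\[
\sum_{r\in J}(h_{r+T}-h_r)=\sum_{r\in[N]}\Big(\pi_rb_r+\big(\mathbf 1_J(r-T)-\mathbf 1_J(r)\big)a_r\Big)=0,
\]
because each term of the second sum is zero. So a feasible selection has $h_r=h_{r+T}$ for all $r\in J$.

Let $c$ be the carry at $(0,T)$. Suppose that the carry at $(2i-2,T)$ is $c$, and let $Du_i$ be the value of $b$ there. Then the height there is $c+(2\kappa+1)Du_i$, and the carry in row $2i-1$ is $c+Du_i$. If $b'$ is picked at $(2i-1,T)$, then the height at that position is $c+Du_i-2\kappa b'$. The two heights are equal, so $b'=-Du_i$ and the carry in row $2i$ is $c$. By induction, this holds for all $i\in[\kappa]$.

By (ii), the common height of column $2j-1$ is $c+\mu_jv_j$ for some $v_j\in[\nu]$. So at $(2i-1,2j-1)$ we have $a=\mu_jv_j-Du_i$. This equals $\mu_jv-Du$ for some $u,v$ as in (iii). Since $|\mu_j(v_j-v)|<D$, we get $u=u_i$ and $v=v_j$. Taking $i=j$ gives $u_i=v_i$, and taking $i\ne j$ shows that $v_i$ and $v_j$ are adjacent.
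\end{proof}

From now on we fix an instance $\mathcal I$ of \textsc{Heights}. Let $H\ge1$ bound the absolute values of all the numbers $a_{r,s}$ and $b_{r,s}$, and let
\[
q=\max_rq_r,\qquad g=8H,\qquad B=tgNq,\qquad k=tN+1 .
\]

\begin{definition}
A bribery problem is \emph{gap-hard} if, given $\mathcal I$ and an integer $\Gamma\ge B$, we can build in time polynomial in $|\mathcal I|$ and $\Gamma$ an instance with $n+m\le\Gamma\cdot|\mathcal I|^{O(1)}$ and committee size at most $2k$, such that:
\begin{enumerate}
\item if $\mathcal I$ is a yes-instance, then some successful bribery costs at most $B$, and
\item if $\mathcal I$ is a no-instance, then no successful bribery costs at most $\Gamma$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:gap}
A gap-hard bribery problem has all four properties listed in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:heights}, the committee size is $O(\kappa^2)$, so taking $\Gamma=B$ gives properties 1 and 2. For property 3, let $S\ge B$ be a polynomially bounded integer such that $n+m\le\Gamma S$, and take $\Gamma=S^{\lceil2/\varepsilon\rceil}$. Then $(n+m)^{1-\varepsilon}\le\Gamma^{1-\varepsilon}S\le\Gamma/B$, so an approximation algorithm would separate the two cases. For property 4, let the ratio be a computable function $\gamma$, which we may assume nondecreasing and integer-valued, and take $\Gamma=B\gamma(2k)$.
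\end{proof}

\subsection{A System of Intervals}

Fix $\Gamma\ge B$ and put
\[
Z=6k(H+\Gamma),\qquad K=4Tq,\qquad \ell=TK,\qquad \Pi=\ell+K+q .
\]
For $r\in[N]$, \emph{block} $r$ consists of the $T$ points $r\Pi+(i-\frac12)K$, $i\in[T]$, which we call \emph{marks}. We define intervals $[\alpha,\alpha+\ell)$, all of length $\ell$, and give each a value.
\begin{center}
\begin{tabular}{lll}
\toprule
interval&left end $\alpha$&value\\
\midrule
$P$&$0$&$0$\\
\emph{option} $s\in[q_r]$ of block $r$&$r\Pi+s$&$TZ+b_{r,s}$\\
\emph{first link} $s\in[q_r]$ of chain $r$&$r\Pi+\ell+s$&$(T-1)Z+a_{r,s}-b_{r,s}$\\
\emph{middle link} $j\in[T-2]$ of chain $r$&$r\Pi+(j+1)\ell+q$&$(T-1)Z$\\
\emph{last link} $s\in[q_{r+T}]$ of chain $r$&$(r+T)\Pi-\ell+s$&$(T-1)Z-a_{r+T,s}$\\
\bottomrule
\end{tabular}
\end{center}
There is a chain for each $r\in J$. First links have \emph{rank} $0$, middle link $j$ has rank $j$, and last links have rank $T-1$. We denote the value of $I$ by $\val(I)$; it lies in $[0,2TZ]$.

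A link of rank $j$ in chain $r$ starts within $Tq$ of $(r+j)\Pi+(T-j)K$ and ends within $Tq$ of $(r+j+1)\Pi+(T-j-1)K$. Since $Tq<K/2$ and $T\Pi=(T+1)\ell+Tq$, we get the following facts.
\begin{enumerate}
\item[(F1)] All left ends are distinct, and $P$ is disjoint from all other intervals.
\item[(F2)] An option of block $r$ contains exactly the marks of that block. A link of rank $j$ in chain $r$ contains exactly the last $j$ marks of block $r+j$ and the first $T-1-j$ marks of block $r+j+1$.
\item[(F3)] Options of different blocks are disjoint, and so are links of different ranks in one chain.
\item[(F4)] First link $s'$ of chain $r$ is disjoint from option $s$ of block $r$ if and only if $s'\ge s$. Last link $s'$ of chain $r$ is disjoint from option $s$ of block $r+T$ if and only if $s'\le s$.
\end{enumerate}

A \emph{packing} is a set of pairwise disjoint intervals. Given a selection, we call option $s_r$ of block $r$ \emph{selected}, and we let $V^*$ be the total value of the selected options. The \emph{reduced value} of an unselected option is its value minus $g$. For all other intervals it is the value itself.

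\begin{lemma}\label{lem:packing}
If the selection is feasible, then every packing has reduced value at most $V^*$.
\end{lemma}

\begin{proof}
We may ignore $P$. Every other interval contains at least $T-1$ marks, so a packing has at most $2N$ of them. Each has value at most $2H$ plus $Z$ times the number of its marks. If the packing misses a mark, then its value is at most $(NT-1)Z+4NH<NTZ-NH\le V^*$.

So suppose that it covers all the marks. By (F2), a link of rank $j<T-1$ must be followed by a link of rank $j+1$ from the same chain, and a link of rank $j>0$ must be preceded by one of rank $j-1$. Thus links come in complete chains, and chain $r$ covers exactly blocks $r+1,\dots,r+T-1$.

If chain $r$ is used, then blocks $r$ and $r+T$ are covered by options. Indeed, the only other interval that could cover the last mark of block $r$ is a last link of chain $r-T+1$, and it intersects the first links of chain $r$. Likewise, the first links of chain $r+T-1$ intersect the last links of chain $r$.

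We now compare the packing with the selected options. Suppose that chain $r$ uses first link $s$ and last link $s'$. Its value exceeds that of the selected options of blocks $r+1,\dots,r+T-1$ by
\[
(a_{r,s}-b_{r,s})-a_{r+T,s'}-\sum_{r<i<r+T}b_i .
\]
If both neighboring options are selected ones, then (F4) gives $s\ge s_r$ and $s'\le s_{r+T}$. As the lists are sorted, the displayed quantity is then at most $h_r-h_{r+T}\le0$. An unselected option in the packing can worsen this bound by at most $4H$ for the chain on its right and by at most $2H$ for the chain on its left. But its own reduced value is lower than that of the selected option by at least $g-2H=6H$.
\end{proof}

\subsection{From Intervals to Elections}

Let $Y$ be the least integer with $Y\ge16kTZ/\theta$ and $Y\equiv2\pmod4$. Let $M=(\ell-\frac12)Y$, which is an odd integer. Our voters are the integers $1,\dots,n$. To an interval $I$ with left end $\alpha$ we assign the set
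\[
V(I)=\{\alpha Y+1,\dots,\alpha Y+M+\val(I)\},
\]
and $n$ is the largest number used. Since $\val(I)\le2TZ\le Y/8$, the following hold.
\begin{enumerate}
\item[(V1)] Disjoint intervals get disjoint sets. The sets of pairwise intersecting intervals have at least $Y/2$ voters in common.
\item[(V2)] The first and the last voter of $V(I)$ both increase with $\alpha$. Any two of these end voters, over all $I$, are more than $2\Gamma$ apart.
\end{enumerate}

We will assign intervals to candidates as their \emph{types}, always so that a candidate $c$ of type $I$ has $A(c)\subseteq V(I)$. It is \emph{full} if $A(c)=V(I)$. A set of typed candidates is \emph{overloaded} if $t+1$ of its members have pairwise intersecting types.

If a set is not overloaded, then its score is the sum of its members' numbers of supporters. If a set $S$ is overloaded and $|S|\le2k$, then making its members full does not lower its score, so (V1) gives
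\begin{equation}\label{eq:over}
\score(S)\le|S|(M+2TZ)-\theta Y/2<|S|M .
\end{equation}
The next two lemmas give the two directions of all our reductions.

\begin{lemma}\label{lem:yes}
Fix a feasible selection and an election in which every candidate has a type. Suppose that each selected option has $t$ full candidates, and that each candidate whose type is an unselected option $I$ has at most $|V(I)|-g$ supporters. Then every set of $j\le2k$ candidates has score at most $jM+tV^*$, and the $tN$ full candidates attain this bound for $j=tN$. Consequently, a full candidate of type $P$ belongs to a winning committee of size $k$.
\end{lemma}

\begin{proof}
For overloaded sets we use \eqref{eq:over}. If a set is not overloaded, then greedy interval coloring splits its types into $t$ packings. Each candidate has at most $M$ plus the reduced value of its type as its number of supporters, so Lemma~\ref{lem:packing} gives the bound. The $tN$ full candidates are not overloaded, and a full candidate of type $P$ adds exactly $M$ to their score.
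\end{proof}

We call an election \emph{sound} if:
\begin{enumerate}
\item[(S1)] each candidate has a type or has at most $\Gamma$ supporters,
\item[(S2)] each link has a full candidate, and
\item[(S3)] for each block, some option $I$ of that block has $t$ candidates with at least $|V(I)|-2\Gamma$ supporters each.
\end{enumerate}

\begin{lemma}\label{lem:no}
Suppose that $\mathcal I$ is a no-instance and the election is sound. For each set $S$ of $tN$ candidates there is a set of $tN+1$ candidates with score at least $\score(S)+M+1$. Consequently, no candidate of type $P$ belongs to a winning committee of size $k$.
\end{lemma}

\begin{proof}
We may assume that $S$ has the highest score among the sets of its size. The candidates from (S3) show that
\[
\score(S)\ge tN(M+TZ-H-2\Gamma)\ge tNM .
\]
If some member of $S$ did not have an option as its type, then we would have $\score(S)\le tN(M+TZ+2H)-Z$. This is impossible because $Z>tN(3H+2\Gamma)$. By \eqref{eq:over}, $S$ is not overloaded. Since the options of one block intersect pairwise, $S$ has exactly $t$ members for each block.

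Pick one member for each block. Their types form a selection $(s_r)$, which is not feasible. So $h_r\ge h_{r+T}+1$ for some $r\in J$. Remove from $S$ the picked members of blocks $r+1,\dots,r+T-1$. Add full candidates for first link $s_r$, for all middle links, and for last link $s_{r+T}$ of chain $r$.

By (F3) and (F4), the added candidates and the remaining picked ones form a packing, and the other members form $t-1$ packings. So the new set is not overloaded. Its score exceeds that of $S$ by at least
\[
TM+T(T-1)Z+(a_r-b_r)-a_{r+T}-\sum_{r<i<r+T}(M+TZ+b_i)=M+h_r-h_{r+T}\ge M+1 .
\]
The last claim follows because a candidate of type $P$ adds at most $M$ to the score of any set.
\end{proof}

It remains to let the briber switch options on and off, and do nothing else of use. As in other unit-price reductions, including one in~\cite{KBFKK}, copies and padding take the place of prohibitive prices.

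\myparagraph{The VI Elections.}
Election $E^{\mathrm{VI}}_{\mathrm{on}}$ has a full candidate $p$ of type $P$, $\Gamma+1$ full candidates for each link, and $t$ full candidates for each option. In $E^{\mathrm{VI}}_{\mathrm{off}}$, each option candidate lacks its last $g$ supporters.

\myparagraph{The CI Elections.}
The axis has a \emph{segment} for each interval, in the order of left ends. The candidates in the segment of $I$ have type $I$. Each segment consists of five consecutive \emph{zones} of $\Gamma+t$ candidates each. Candidate $p$ is the first one in zone 3 of the segment of $P$.

We discard the voters who are in no set $V(I)$. By (V2), each remaining voter $v$ belongs to $V(I)$ for a consecutive range of intervals $I$. The ballot of $v$ runs from the start of zone 2 of the first of these segments to the end of zone 4 of the last one, with the following exceptions.

For an option $I$, we call the first $g$ voters of $V(I)$ its \emph{left keys}, and the last $g$ voters its \emph{right keys}. By (V2) and $g\le\Gamma$, interval $I$ is the last one in the range of each of its left keys and the first one in the range of each of its right keys, and no voter is a key twice. Their ballots are as follows.
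\begin{enumerate}
\item The ballot of a right key starts at the beginning of zone 3 of $I$.
\item The ballot of a left key ends at the end of zone 2 of $I$ if the option is \emph{off}. It ends at the $t$-th candidate of zone 3 if the option is \emph{on}.
\end{enumerate}
If $I$ is on, then the first $t$ candidates of its zone 3 are full. If $I$ is off, then each candidate of its segment misses all the left keys or all the right keys, so it has at most $|V(I)|-g$ supporters. All options are on in $E^{\mathrm{CI}}_{\mathrm{on}}$, and all are off in $E^{\mathrm{CI}}_{\mathrm{off}}$.

\smallskip
Since $Z$ and $Y$ are linear in $\Gamma$, all four elections have $n+m\le\Gamma\cdot|\mathcal I|^{O(1)}$.

\begin{lemma}\label{lem:ci}
Any CI election obtained from $E^{\mathrm{CI}}_{\mathrm{on}}$ or $E^{\mathrm{CI}}_{\mathrm{off}}$ by at most $\Gamma$ operations is sound, and all its candidates keep their types.
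\end{lemma}

\begin{proof}
Each ballot has more than $\Gamma$ candidates, so it keeps at least one of them. As it remains an interval, each of its ends moves by at most $\Gamma$ places. The ends start in zones 2--4, so they stay in their segments. Hence $A(c)\subseteq V(I)$ still holds for every $c$ in the segment of $I$.

If $I$ is a link, then each voter in $V(I)$ initially approves zones 2--4 of its segment, so the candidates of zone 3 stay full. If $I$ is an option, then the first $t$ candidates of zone 3 initially miss at most $g\le\Gamma$ voters of $V(I)$, and each loses at most $\Gamma$ more.
\end{proof}

\section{Adding Approvals}

For AV, adding approvals is easy in both domains, even with prices~\cite{KBFKK}. We begin with the VI case, the only constructive one in which we use prices.

\begin{theorem}\label{thm:addvi}
$\R$-\textsc{\$AddApprovals-VI-Bribery} is gap-hard.
\end{theorem}

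\begin{proof}
We use $E^{\mathrm{VI}}_{\mathrm{off}}$ with committee size $k$. Restoring any of the $g$ missing approvals of an option candidate costs $1$. Every other addition costs $\Gamma+1$.

Given a feasible selection, we make the candidates of the selected options full. This costs $tgN\le B$ and preserves the VI property, and $p$ wins by Lemma~\ref{lem:yes}. For the other direction, a bribery of cost at most $\Gamma$ only restores missing approvals. So the resulting election is sound, and Lemma~\ref{lem:no} applies.
\end{proof}

In the CI case unit prices suffice.

\begin{theorem}\label{thm:addci}
$\R$-\textsc{AddApprovals-CI-Bribery} is gap-hard.
\end{theorem}

\begin{proof}
We use $E^{\mathrm{CI}}_{\mathrm{off}}$ with committee size $k$. Given a feasible selection, we switch the selected options on, by adding $t$ approvals to the ballot of each of their left keys. This costs $tgN\le B$, and $p$ wins by Lemma~\ref{lem:yes}. The other direction follows from Lemmas~\ref{lem:ci} and~\ref{lem:no}.
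\end{proof}

Two simple algorithms put these theorems in context. In both proofs, $\Delta$ is the highest score of a committee minus the highest score of a committee that contains $p$. An addition lowers no score and raises each score by at most $1$, so every successful bribery makes at least $\lceil\Delta\rceil$ additions.

\begin{proposition}\label{prop:alg}
For every Thiele rule, priced bribery by adding approvals in VI elections can be solved in time $(mn)^{O(k)}$. With unit prices and $w_k>0$, its minimum cost can be approximated in polynomial time within the factor $\lceil1/w_k\rceil$, which is $k$ for PAV.
\end{proposition}

\begin{proof}
If a committee wins after a bribery, then it still wins after we undo all additions for its nonmembers. So we try all committees that contain $p$ and all final intervals of supporters of their members, and we test each outcome using Theorem~\ref{thm:known}.

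For the second claim, we extend the interval of $p$'s supporters one voter at a time until $p$ wins. This happens at the latest when all voters approve $p$. Each step raises the score of every committee with $p$ by at least $w_k$ and does not affect the other committees. So we make at most $\lceil\Delta/w_k\rceil\le\lceil1/w_k\rceil\lceil\Delta\rceil$ steps.
\end{proof}

Thus for PAV property 4 of Theorem~\ref{thm:main} cannot be extended to unit-price VI additions. For rules whose weights are bounded away from zero, neither can property 3.

\begin{proposition}\label{prop:rev}
Under CC, unit-price bribery by adding approvals is in $\mathrm P$ if the input is a CI election and the resulting election may be arbitrary.
\end{proposition}

\begin{proof}
The best committee containing $p$ leaves at least $\Delta$ voters unrepresented. Adding $p$ to $\Delta$ of their ballots makes this committee as good as every committee without $p$. So the minimum cost is $\Delta$, which we compute using Theorem~\ref{thm:known}.
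\end{proof}

\section{Deleting Approvals}

Here the briber starts with all options on and switches off those that are not selected.

\begin{theorem}\label{thm:delvi}
$\R$-\textsc{DelApprovals-VI-Bribery} is gap-hard.
\end{theorem}

\begin{proof}
We use $E^{\mathrm{VI}}_{\mathrm{on}}$ with committee size $k$. Given a feasible selection, we delete the last $g$ approvals of each candidate of an unselected option. This costs at most $tgNq=B$ and preserves the VI property, and $p$ wins by Lemma~\ref{lem:yes}.

For the other direction, consider any $\Gamma$ or fewer deletions. All candidates keep their types, each loses at most $\Gamma$ supporters, and one of the $\Gamma+1$ candidates of each link is untouched. So the election is sound, and Lemma~\ref{lem:no} applies.
\end{proof}

\begin{theorem}\label{thm:delci}
$\R$-\textsc{DelApprovals-CI-Bribery} is gap-hard.
\end{theorem}

\begin{proof}
We use $E^{\mathrm{CI}}_{\mathrm{on}}$ with committee size $k$. Given a feasible selection, we switch the unselected options off, by deleting the last $t$ approvals of each of their left keys. This costs at most $B$, and $p$ wins by Lemma~\ref{lem:yes}. The other direction follows from Lemmas~\ref{lem:ci} and~\ref{lem:no}.
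\end{proof}

The same argument applies to \emph{constructive control}, where $p$ has to be brought into a winning committee by deleting a limited number of other candidates, or by adding a limited number of candidates from a given pool.

\begin{corollary}
Constructive control for $\R$ by adding candidates and by deleting candidates is NP-complete and W[1]-hard for $k$, even for elections that are both CI and VI.
\end{corollary}

\begin{proof}
Take $\Gamma=B$ and budget $B$. To $E^{\mathrm{VI}}_{\mathrm{on}}$ we add, for each option $I$, another $\Gamma+t$ candidates that lack the last $g$ voters of $V(I)$. By (V2), we can order the candidates so that both their first and their last supporters are nondecreasing. This axis witnesses the CI property.

For adding, the pool consists of the full option candidates. For deleting, everybody is present initially. Given a feasible selection, we add the full candidates of the selected options, or delete those of the unselected ones, and apply Lemma~\ref{lem:yes}. Every action within the budget leaves the election sound, so Lemma~\ref{lem:no} gives the other direction. Membership in NP follows from Theorem~\ref{thm:known}.
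\end{proof}

\section{Swapping Approvals}

In the VI domain, swaps imitate deletions by moving approvals to dummy candidates. We need to check that they cannot give new supporters to anybody else.

\begin{theorem}\label{thm:swapvi}
$\R$-\textsc{SwapApprovals-VI-Bribery} is gap-hard.
\end{theorem}

\begin{proof}
We use $E^{\mathrm{VI}}_{\mathrm{on}}$ with committee size $k$. For each option candidate we add a private dummy candidate with no supporters.

Given a feasible selection, we move the last $g$ approvals of each candidate of an unselected option to its dummy. This costs at most $B$ and preserves the VI property. If we give each dummy the type of its option candidate, then Lemma~\ref{lem:yes} shows that $p$ wins.

For the other direction, consider at most $\Gamma$ swaps that lead to a VI election. Suppose that a nondummy candidate $c$ of type $I$ ends up approved by a voter $v\notin V(I)$. The final supporters of $c$ form an interval that meets $V(I)$ and has at most $\Gamma$ new voters. So $v$ is within distance $\Gamma$ of an end of $V(I)$.

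Swaps preserve the sizes of ballots, so $v$ no longer approves some candidate $c'$ that he or she approved initially. This $c'$ is not a dummy, and its type $I'$ differs from $I$ because $v\in V(I')$. The final supporters of $c'$ form an interval that avoids $v$, so $c'$ has lost all its supporters on one side of $v$. Hence $v$ is within distance $\Gamma$ of an end of $V(I')$. This contradicts (V2).

Thus the nondummy candidates only lose supporters, at most $\Gamma$ in total, and each dummy has at most $\Gamma$ supporters. The election is sound, and Lemma~\ref{lem:no} applies.
\end{proof}

\begin{theorem}\label{thm:swapci}
$\R$-\textsc{SwapApprovals-CI-Bribery} is gap-hard.
\end{theorem}

\begin{proof}
We use $E^{\mathrm{CI}}_{\mathrm{off}}$ with committee size $k$. Given a feasible selection, we shift the ballot of each left key of a selected option by $t$ places to the right. This takes $t$ swaps per ballot, so the cost is $tgN\le B$. The effect is to switch the selected options on and to remove some approvals from candidates in zones numbered 2. All the full candidates that we need are in zones numbered 3, so $p$ wins by Lemma~\ref{lem:yes}. The other direction follows from Lemmas~\ref{lem:ci} and~\ref{lem:no}.
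\end{proof}

\section{Destructive Bribery}

Under $\R$, a candidate can lose its seat when its part of the election receives one seat \emph{more}. We use this to turn our reductions around.

\begin{theorem}\label{thm:destr}
The destructive variants of priced bribery by adding, deleting, or swapping approvals are gap-hard for $\R$, both in CI and in VI elections.
\end{theorem}

\begin{proof}
We take the instance from the corresponding constructive theorem and call its voters and candidates \emph{old}. Let
\[
y=(M+1)/2,\qquad x=y+2TZ,\qquad \sigma=x+y .
\]
We append four consecutive groups of new voters, of sizes $y,x,x,y$. We also append $t$ \emph{left} candidates, candidate $d$, and $t$ \emph{right} candidates, in this order. The left ones are approved by the first two groups, $d$ by the middle two, and the right ones by the last two. This preserves the CI or VI property. Each operation that involves a new voter or a new candidate costs $\Gamma+1$, and the other prices are unchanged. The committee size is $tN+2t\le2k$.

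The $2t$ left and right candidates together have score $2t\sigma$. The best set of $j$ new candidates that contains $d$ has score
\[
\begin{array}{ll}
(j-1)\sigma+2x=2t\sigma-(2t-1-j)\sigma-(M+1)&\text{if } 1\le j\le2t-1,\\
2t\sigma+2TZ-\theta x&\text{if } j=2t,\\
2t\sigma+M+1+4TZ-2\theta x&\text{if } j=2t+1 .
\end{array}
\]
Since $\sigma>M$ and $\theta x>\theta Y/2\ge8kTZ$, in each case this is less than $2t\sigma+(j-2t)M$.

For the first direction, we bribe the old voters as in the constructive proof. By Lemma~\ref{lem:yes}, a committee with $j$ new members, including $d$, has score less than
\[
2t\sigma+(j-2t)M+(tN+2t-j)M+tV^*=2t\sigma+tNM+tV^* .
\]
The left and right candidates together with the $tN$ full candidates of the selected options attain this value. So $d$ is in no winning committee.

For the other direction, let $\mathcal I$ be a no-instance and consider a bribery of cost at most $\Gamma$. It affects only the old part, which is sound afterwards. Suppose that a winning committee does not contain $d$, and let $j$ be the number of its new members.

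If $j=0$, then replacing any member with $d$ raises the score, because $2x>M+2TZ$. If $1\le j\le2t-1$, then the new members have score $j\sigma<(j-1)\sigma+2x$, so we can again raise the score. Hence $j=2t$. We replace the new members with $d$, $t-1$ left candidates, and $t-1$ right candidates, which loses $M+1$ points and frees one seat. By Lemma~\ref{lem:no}, this seat gains at least $M+1$ points in the old part. So $d$ belongs to a winning committee, and the bribery fails.
\end{proof}

Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:gap} and Theorems~\ref{thm:addvi}--\ref{thm:destr}.

\section{Summary}

Interval structure makes all Thiele rules easy to compute. Yet as soon as one weight is smaller than the first, the cost of priced bribery can be neither computed nor usefully approximated in either domain, under standard complexity assumptions and even with the committee size as a parameter. In five of the six constructive cases, prices are not needed for this.

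We have not settled the exact complexity of unit-price additions in VI elections, nor that of unit-price destructive bribery. We also have not considered the variants in which every operation must involve the designated candidate. Finally, for priced VI additions there is a gap between the exponent $O(k)$ of Proposition~\ref{prop:alg} and the lower bound of order $\sqrt k$.

\end{document}
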